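\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WE}{\widetilde{\mathbb{E}}}
\newcommand{\f}{\mathcal F}
\newcommand{\err}{\mathcal E}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\tols}{\stackrel{\mathcal L-(s)}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}[prop]{Assumption}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}

\begin{document}

\title{A short proof of the central limit theorem for the\\
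Hayashi--Yoshida estimator with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Hayashi--Yoshida estimator for the quadratic covariation of an
asynchronously observed It\^o semimartingale with jumps, and give a short,
self-contained proof of its consistency and of the stable central limit theorem
of \citet{BV}. One second-moment estimate reduces the limit theorem to
deterministic coefficients. Given the jumps and the observation times, the error
is then a quadratic polynomial in Gaussian variables, whose characteristic
function is explicit. No martingale central limit theorem is used, and the result
for continuous processes is not presupposed. The proof works under a weaker
condition on the mesh than the original one.\\[.2cm]
{\it Keywords}: asynchronous observations, co-jumps, Gaussian quadratic forms,
quadratic covariation, stable convergence
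\end{abstract}

\section{Introduction}\label{sec:1}

When two prices are recorded at different times, the standard estimator of their
quadratic covariation is the one of \citet{HY05}, which adds up the products of
increments over overlapping observation intervals. For continuous processes its
theory is well developed. \citet{HK08} prove consistency under general sampling,
\citet{HY08} obtain asymptotic normality for deterministic volatility, and stable
limit theorems for stochastic volatility are given by \citet{HY11} and
\citet{B11}. Jumps add a second term to the limit, which for equidistant
observations was identified by \citet{JP98} and \citet{J08}. The main theorem of
\citet{BV} joins these two lines of work: the Hayashi--Yoshida estimator is
consistent for the entire quadratic covariation of an It\^o semimartingale with
jumps, and it satisfies a stable central limit theorem. \citet{MV18} and
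\citet{M19} extend this theory to other functionals and to tests for co-jumps.

The proof of \citet{BV} has three parts. The process is split into six pieces,
which gives 21 products, and all but the leading ones are shown to be negligible,
group by group. The continuous part is handled by the limit theorem of
\citet{HY11} and \citet{B11}, which rests on the stable limit theory for
martingales of \citet{J97}. Finally, joint convergence with the jump part is
obtained as in \citet[Lemma 5.8]{J08}, by cutting out neighbourhoods of the jump
times, enlarging the filtration and repeating the martingale argument under a
conditional law. We know of no earlier proof which avoids the last two steps.

Our aim is a proof which needs none of the three. We regard drift, volatility and
jump coefficient as a single process $\theta$ with values in a separable Hilbert
space, and make the following observations.
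\begin{enumerate}
\item The estimation error is a quadratic form in $\theta$. By It\^o's isometry,
applied twice, the limit theorem is preserved under uniform limits of $\theta$.
\item Stable convergence can be checked separately on the sets of a countable
partition of the sample space. Since $\theta$ is a uniform limit of step
processes with countably many possible paths, it is enough to treat
deterministic step functions.
\item In that case, given the jumps and the observation times, the error is a
polynomial of degree two in Gaussian variables. The continuous part is its
quadratic term and has small eigenvalues. The jumps, and also the test variable
in the definition of stable convergence, only add linear terms. So one
characteristic function yields normality, joint convergence and stability at once.
\end{enumerate}

The ingredients have a history, and our contribution is the way they are
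combined. Writing the error as an iterated integral goes back at least to
\citet{JP98}, and to \citet{HY11} for asynchronous data. Freezing coefficients on
a coarse grid and removing small jumps is part of the proof in \citet{BV}, and
stable convergence is used to pass from Gaussian limit theorems to random weights
by \citet{CNW06}, among others. Closest to the third step are \citet{DY11}, who
treat the estimator as a Gaussian quadratic form when there are no jumps and the
volatility is deterministic. In that setting the variance formula is due to
\citet{HY08}, and the eigenvalue bound and identity \eqref{cup} below appear in
\citet{DjY26}. The asymptotic independence of linear and quadratic terms is an
instance of the theorem of \citet{PT05}. None of these results is assumed here.
We use only textbook facts on stochastic integrals, Poisson measures and Gaussian
vectors.

Section \ref{sec:2} introduces the model and the estimator. Section \ref{sec:3}
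states the theorem and compares it with the original formulation. All proofs are
in the Appendix.

\section{The model and the HY-estimator}\label{sec:2}

Let $(\Omega^0,\f^0,(\f^0_s),\PP^0)$ be a filtered space carrying a
two-dimensional standard Brownian motion $W$ and a Poisson random measure $\mu$
on $\R^+\times\R^2$ with compensator $\nu(ds,dz)=ds\otimes\lambda(dz)$, where
$\lambda$ is a $\sigma$-finite Borel measure. We consider
$X=(X^{(1)},X^{(2)})^\top$ given by
\begin{align}\label{X}
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s
+\int_0^t\!\!\int\kappa(\delta)\,d(\mu-\nu)+\int_0^t\!\!\int\kappa'(\delta)\,d\mu .
\end{align}
Here $b$ and $\sigma$ are adapted, $\delta=\delta(s,z)$ is predictable, $\kappa$
is continuous with compact support and equals the identity near zero, and
$\kappa'(x)=x-\kappa(x)$. We write
\[
\sigma_s=\begin{pmatrix}\sigma^{(1)}_s&0\\
\rho_s\sigma_s^{(2)}&\sqrt{1-\rho_s^2}\,\sigma_s^{(2)}\end{pmatrix},
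\qquad c_s=(c_s^{lr})_{l,r=1,2}=\sigma_s\sigma_s^\top .
\]
The symbol $|\cdot|$ stands for Euclidean or Hilbert norms and for the Lebesgue
measure of sets.

\begin{ass}\label{coeff}
The processes $b,\sigma^{(1)},\sigma^{(2)},\rho$ and $s\mapsto\delta(s,z)$ have
continuous paths, and $|\delta(s,z)|\le\gamma(z)$ for a bounded function $\gamma$
with $\int(1\wedge\gamma^2)\,d\lambda<\infty$.
\end{ass}

Let $(\Omega,\f,\PP)$ be the product of this space with a second space
$(\Omega^1,\f^1,\PP^1)$, endowed with the usual augmentation of
$(\f^0_s\otimes\f^1)$. At stage $n$ the component $X^{(l)}$ is observed at
stopping times $0=t_0^{(l)}<t_1^{(l)}<\dots$ which increase to infinity. Times
after $1$ only serve to make the notation well defined and may be added at will.
The times are called \emph{exogenous} if they are defined on $\Omega^1$. Their
mesh is $\pi_n=\max_{i,l}(t_i^{(l)}\wedge1-t_{i-1}^{(l)}\wedge1)$. Write $Y(I)$
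for the increment of a process $Y$ over an interval $I$. With the observation
intervals $I_i^{(l)}=(t_{i-1}^{(l)},t_i^{(l)}]$, the HY-estimator is
\begin{align}\label{HY}
HY^n_t=\sum_{t_i^{(1)}\le t}\ \sum_{t_j^{(2)}\le t}
X^{(1)}\big(I_i^{(1)}\big)\,X^{(2)}\big(I_j^{(2)}\big)\,
1_{\{I_i^{(1)}\cap I_j^{(2)}\neq\emptyset\}},
\end{align}
and its target is
$[X^{(1)},X^{(2)}]_t=\int_0^tc_s^{12}\,ds+\sum_{s\le t}\Delta X^{(1)}_s\Delta X^{(2)}_s$.

The limit depends on the observation times through the following quantities from
\citet{BV}. Let $\tau_-^{(l)}(s)$ be the largest $t_i^{(l)}\le s$ and
$\tau_+^{(l)}(s)$ the smallest $t_i^{(l)}\ge s$. The refresh times are $T_0=0$ and
$T_k=\max_l\min\{t_i^{(l)}:t_i^{(l)}>T_{k-1}\}$. For $k\ge1$ put
\[
\Delta_k=T_k-T_{k-1},\qquad
\Delta_k^{+,l}=\tau_+^{(l)}(T_k)-T_k,\qquad
\Delta_k^{-,l}=T_{k-1}-\tau_-^{(l)}(T_{k-1}).
\]
The global behaviour of the scheme is described by
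\begin{align*}
G_n(t)&=n\sum_{T_k\le t}\Delta_k^2,\qquad\qquad
H_n(t)=n\sum_{T_{k+1}\le t}\big(\Delta_{k+1}^{-,1}\Delta_k^{+,1}+\Delta_{k+1}^{-,2}\Delta_k^{+,2}\big),\\
F_n(t)&=n\sum_{T_{k+1}\le t}\Big((\Delta_k+\Delta_k^{-,2})\Delta_k^{+,1}
+(\Delta_k+\Delta_k^{-,1})\Delta_k^{+,2}
+\Delta_{k+1}(\Delta_{k+1}^{-,1}+\Delta_{k+1}^{-,2})\Big).
\end{align*}
Its local behaviour around a time $s$ is described by the vector
\begin{align}\label{eta}
\eta_n(s)=n\Big(\overline\tau-\underline\tau,\ \
\tau_{++}^{(1,2)}-\overline\tau,\ \ \underline\tau-\tau_{--}^{(1,2)},\ \
\tau_{++}^{(2,1)}-\overline\tau,\ \ \underline\tau-\tau_{--}^{(2,1)}\Big)(s)\in[0,\infty)^5,
\end{align}
where $\overline\tau=\tau_+^{(1)}\vee\tau_+^{(2)}$,
$\underline\tau=\tau_-^{(1)}\wedge\tau_-^{(2)}$ and
$\tau_{\pm\pm}^{(l,r)}=\tau_\pm^{(l)}\circ\tau_\pm^{(r)}$. In their notation this
is $n(\mathcal R_n^1+\mathcal L_n^1,\mathcal R_n^2,\mathcal L_n^2,
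\mathcal R_n^3,\mathcal L_n^3)(s)$.

\section{Asymptotic theory}\label{sec:3}

\begin{ass}\label{scheme}
The observation times are exogenous and $\sqrt n\,\pi_n\toop0$. Moreover:
\begin{itemize}
\item[(i)] $G_n,F_n,H_n$ converge pointwise in probability to continuously
differentiable functions $G,F,H$ on $[0,1]$.
\item[(ii)] There is a probability kernel $\Phi$ from $[0,1]$ to $[0,\infty)^5$
such that
\[
\int_{[0,t]^k}g(s)\,\E\Big[\prod_{p=1}^kh_p(\eta_n(s_p))\Big]ds\longrightarrow
\int_{[0,t]^k}g(s)\prod_{p=1}^k\Big(\int h_p(y)\,\Phi(s_p,dy)\Big)ds
\]
for all $0<t\le1$, $k\ge1$ and all bounded continuous $g,h_1,\dots,h_k$.
\end{itemize}
\end{ass}

Fix $0<t\le1$ and let $(S_p,z_p)_{p}$ enumerate the atoms of $\mu$ in
$(0,t]\times\R^2$. The $S_p$ exhaust the jumps of $X$, and
$\Delta X_{S_p}=\delta(S_p,z_p)$. On an extension
$(\widetilde\Omega,\widetilde\f,\widetilde\PP)$ take a Brownian motion $W'$,
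standard normal variables $U_{p,1},\dots,U_{p,6}$ and vectors
$\eta^p\sim\Phi(S_p,\cdot)$, where laws and mutual independence are understood
conditionally on $\f$. The limiting variables are
$\widetilde{\mathcal V}_t=\int_0^tv_s\,dW'_s$ with
\begin{align}\label{v}
v_s^2=c_s^{11}c_s^{22}\,(G'+F')(s)+(c_s^{12})^2\,(G'+2H')(s),
\end{align}
and
\begin{align*}
\widetilde{\mathcal Z}_t=\sum_p\Big\{&\Delta X^{(1)}_{S_p}\sigma^{(2)}_{S_p}
\Big(\sqrt{\eta^p_1}\,U_{p,1}+\sqrt{\eta^p_4}\,U_{p,4}+\sqrt{\eta^p_5}\,U_{p,5}\Big)\\
+\,&\Delta X^{(2)}_{S_p}\sigma^{(1)}_{S_p}
\Big(\sqrt{\eta^p_1}\big(\rho_{S_p}U_{p,1}+\sqrt{1-\rho_{S_p}^2}\,U_{p,6}\big)
+\sqrt{\eta^p_2}\,U_{p,2}+\sqrt{\eta^p_3}\,U_{p,3}\Big)\Big\}.
\end{align*}
Given $\f$ and $(\eta^p)$, their sum is centred normal with variance
\begin{align}\label{Sigma}
\Sigma=\int_0^tv_s^2\,ds+\sum_pq\big(c_{S_p},\Delta X_{S_p},\eta^p\big),
\end{align}
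where, for $x=(x^{(1)},x^{(2)})$ and $y\in[0,\infty)^5$,
\[
q(c,x,y)=(x^{(1)})^2c^{22}(y_1+y_4+y_5)+(x^{(2)})^2c^{11}(y_1+y_2+y_3)
+2x^{(1)}x^{(2)}c^{12}y_1\ \ge0 .
\]
We shall see that $\Sigma$ is finite, so that the series
$\widetilde{\mathcal Z}_t$ converges. Recall that $Y_n$ converges $\f^0$-stably
to $Y$ if $\E[\Psi g(Y_n)]\to\WE[\Psi g(Y)]$ for all bounded $\f^0$-measurable
$\Psi$ and all bounded continuous $g$.

\begin{theo}[\citealp{BV}]\label{main}
Let Assumption \ref{coeff} hold and let $0<t\le1$.
\begin{itemize}
\item[(a)] If $\pi_n\toop0$, then $HY_t^n\toop[X^{(1)},X^{(2)}]_t$.
\item[(b)] Under Assumption \ref{scheme} we have the $\f^0$-stable convergence
\[
\sqrt n\,\big(HY_t^n-[X^{(1)},X^{(2)}]_t\big)\tols
\widetilde{\mathcal V}_t+\widetilde{\mathcal Z}_t .
\]
\end{itemize}
\end{theo}

\begin{rem}\label{compare}
This is Theorem 4.4 of \citet{BV}, numbered as in the arXiv version of May 2013,
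under slightly weaker hypotheses. Exogeneity is a standing assumption there,
while part (a) allows arbitrary stopping times. Their condition
$\E[\pi_n^r]=o(n^{-\alpha})$ for all $r\ge1$ and $0<\alpha<r$ implies
$\sqrt n\,\pi_n\toop0$, and their moment condition on $\Phi$ is not needed.

We have corrected three misprints of that version. The centring is missing from
the displayed limit theorem. The recursion for $T_k$ must use observations
strictly after $T_{k-1}$. And $H_n$ is printed with $\Delta_k^{-,l}$ in place of
$\Delta_{k+1}^{-,l}$. Our index agrees with their description of this term as a
covariance of successive summands, and the next example shows that it is the
right one.\qed
\end{rem}

\begin{exa}
Let $t_i^{(1)}=2i/n$, $t_j^{(2)}=3j/n$ and $X^{(1)}=X^{(2)}=W^{(1)}$. Then
$G(t)=3t$, $F(t)=t$ and $H(t)=t/6$, so $v^2=22/3$. The printed index would give
$H=0$ and $v^2=7$. For a direct check, each period of length $6/n$ contributes an
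independent copy of
$(w_1+w_2)^2+(w_3+w_4)^2+w_1w_3+2w_2w_3+w_2w_4$
to \eqref{HY}, where the $w_j$ are independent centred normal variables with
variances $2/n,1/n,1/n,2/n$. This contribution has variance $44/n^2$, and
$44/6=22/3$.\qed
\end{exa}

\begin{rem}
If the two components and the two grids coincide, then $HY^n_t$ is the realized
variance, $F=H=0$, and only the first entry of $\eta_n$ is non-zero. In this case
$v^2=2G'\sigma^4$ and $q=4x^2\sigma^2y_1$. So the univariate Theorems 2.2 and 3.5
of \citet{BV} are contained in Theorem \ref{main}.\qed
\end{rem}

\section*{Appendix}
\appendix

\section{Preliminaries and some notation}\label{appA}

The time $t$ is fixed, and $K$ denotes a generic constant. The letters $I$ and
$J$ run through the non-empty intervals $I_i^{(1)}\cap(0,t]$ and
$I_j^{(2)}\cap(0,t]$, respectively. For real processes $Y,Z$ set
\[
[Y,Z]^n=\sum_{I\cap J\ne\emptyset}Y(I)Z(J),\qquad
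R_n=[X^{(1)},X^{(2)}]^n-HY_t^n .
\]
The end effect $R_n$ collects the terms in which $I$ or $J$ has been cut at $t$.
They telescope to at most two products of increments of $X^{(1)}$ and $X^{(2)}$
over subintervals of $(t-2\pi_n,t]$. The observation times will enter through the
set
\[
D_n=\bigcup_{I\cap J\neq\emptyset}I\times J\ \subset\ \{(s,r):|s-r|\le2\pi_n\},
\]
its mirror image $D_n^\top$ in the diagonal, and its sections
\[
A^{(1)}(s)=\{r:(r,s)\in D_n\},\qquad A^{(2)}(s)=\{r:(s,r)\in D_n\}.
\]
Each $A^{(l)}(s)$ is a left-open interval containing $s$. We call its left end
point $a^{(l)}(s)$. For $s\in I\cap J$,
\begin{align}\label{cup}
A^{(1)}(s)\cap A^{(2)}(s)=I\cup J .
\end{align}
Indeed, both sections contain $I\cup J$. If $I$ ends no later than $J$, then
$A^{(2)}(s)$ ends where $J$ does, and the other cases are symmetric. If
$s<t-2\pi_n$ is not an observation time, then
$A^{(l)}(s)=(\tau_{--}^{(l,3-l)}(s),\tau_{++}^{(l,3-l)}(s)]$, so that with
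$y=\eta_n(s)$
\begin{align}\label{lengths}
n|A^{(1)}(s)|=y_1+y_2+y_3,\quad n|A^{(2)}(s)|=y_1+y_4+y_5,\quad
n|A^{(1)}(s)\cap A^{(2)}(s)|=y_1 .
\end{align}
The first lemma translates Assumption \ref{scheme} into statements about areas.

\begin{lem}\label{area}
Under Assumption \ref{scheme}, for deterministic step functions $f,g$,
\begin{align*}
n\iint_{D_n}f(s)g(r)\,ds\,dr&\toop\int_0^tfg\,(G'+F')\,ds,\\
n\iint_{D_n\cap D_n^\top}f(s)g(r)\,ds\,dr&\toop\int_0^tfg\,(G'+2H')\,ds .
\end{align*}
Moreover, $\int_0^t\int|y|\,\Phi(s,dy)\,ds<\infty$.
\end{lem}

\begin{proof}
Ignore the cut at $t$ for the moment. Each refresh interval $(T_{k-1},T_k]$ lies
in a single observation interval of one of the components. So if $I$ and $J$ both
meet it, then $I\cap J$ meets it. Conversely, a non-empty $I\cap J$ has no
observation time in its interior and lies in exactly one refresh interval. Hence
$D_n$ is the disjoint union over $k$ of the rectangles
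$\prod_{l=1,2}(\tau_-^{(l)}(T_{k-1}),\tau_+^{(l)}(T_k)]$. Refresh times are
observation times, so $\Delta_k^{\pm,1}\Delta_k^{\pm,2}=0$, and the $k$-th
rectangle has area
\[
\Delta_k^2+(\Delta_k+\Delta_k^{-,2})\Delta_k^{+,1}
+(\Delta_k+\Delta_k^{-,1})\Delta_k^{+,2}+\Delta_k(\Delta_k^{-,1}+\Delta_k^{-,2}).
\]
By \eqref{cup}, $(s,r)\in D_n\cap D_n^\top$ if and only if $s$ and $r$ lie in a
common observation interval. Such an interval has at most one $T_k$ in its
interior, and each $T_k$ is interior to at most one of them. Hence
$D_n\cap D_n^\top$ is the disjoint union of the squares $(T_{k-1},T_k]^2$, the
rectangles $(\tau_-^{(l)}(T_k),T_k]\times(T_k,\tau_+^{(l)}(T_k)]$ of area
$\Delta_{k+1}^{-,l}\Delta_k^{+,l}$, and the mirror images of the latter.

Restricting to $(0,x]^2$ with $x\le t$ produces a bounded number of boundary
terms, each at most $K\pi_n^2$. So, up to $O(n\pi_n^2)$,
\[
n|D_n\cap(0,x]^2|=(G_n+F_n)(x),\qquad n|D_n\cap D_n^\top\cap(0,x]^2|=(G_n+2H_n)(x).
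\]
The pairs in $D_n$ which are separated by a step of $f$ or $g$ also have area
$O(\pi_n^2)$. The two limits now follow from Assumption \ref{scheme}\,(i).

Finally, \eqref{lengths} gives
$\int_0^t(|\eta_n(s)|\wedge L)\,ds\le L\wedge(2n|D_n|+2L\pi_n)$ for each $L>0$.
Taking expectations and using Assumption \ref{scheme}\,(ii) with $k=1$, we obtain
$\int_0^t\int(|y|\wedge L)\,\Phi(s,dy)\,ds\le2(G+F)(t)$. Let $L\to\infty$.
\end{proof}

The second lemma is a classical computation. It is the only source of normality
in the proof.

\begin{lem}\label{gauss}
Let $Q=\xi^\top M\xi-\tr M+\ell^\top\xi$, where $\xi$ is a standard normal vector,
$\ell$ is a vector and $M$ is a symmetric matrix with eigenvalues in
$[-\epsilon,\epsilon]$. Then $|\E e^{\ii Q}-e^{-\Var(Q)/2}|\le8\epsilon$.
\end{lem}

\begin{proof}
We may assume that $\epsilon\le1/4$ and, after a rotation, that
$M=\operatorname{diag}(m_j)$. Then $V:=\Var(Q)=\sum_j(2m_j^2+\ell_j^2)$, and a
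Gaussian integral gives $\E e^{\ii Q}=e^{-\zeta}$ with
\[
\zeta=\sum_j\Big(\ii m_j+\frac12\log(1-2\ii m_j)+\frac{\ell_j^2}{2(1-2\ii m_j)}\Big).
\]
Since $|1-2\ii m|\ge1$ for real $m$, Taylor's formula yields
$|\zeta-V/2|\le\sum_j(\frac43|m_j|^3+|m_j|\ell_j^2)\le\epsilon V$. In particular
$\operatorname{Re}\zeta\ge V/4$, and
$|e^{-\zeta}-e^{-V/2}|\le\epsilon Ve^{-V/4}\le2\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}\,(a)}\label{appB}

For semimartingales $Y,Z$, integration by parts gives
\[
Y(I)Z(J)=[Y,Z](I\cap J)+\int_IZ\big(J\cap(0,s)\big)\,dY_s+\int_JY\big(I\cap(0,s)\big)\,dZ_s .
\]
Both integrands vanish up to the later of the left end points of $I$ and $J$, and
at that stopping time it is known whether $I\cap J\ne\emptyset$. So the indicator
of this event can be moved inside the integrals. Summing over $I$ and $J$, we get
\begin{align}\label{ibp}
[Y,Z]^n-[Y,Z]_t=\int_0^t\big(Z_{s-}-Z_{a^{(2)}(s)}\big)\,dY_s
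+\int_0^t\big(Y_{s-}-Y_{a^{(1)}(s)}\big)\,dZ_s .
\end{align}
By passing to subsequences we may assume $\pi_n\to0$ almost surely. As
$s-2\pi_n\le a^{(l)}(s)<s$, the predictable integrands in \eqref{ibp} tend to zero
pointwise. They are dominated by the locally bounded predictable process
$2\sup_{r<s}(|Y_r|+|Z_r|)$. By the dominated convergence theorem for stochastic
integrals \citep[Theorem I.4.31]{JS03}, both integrals tend to zero in
probability. Also $R_n\to0$, since $X$ is almost surely continuous at $t$. Taking
$Y=X^{(1)}$ and $Z=X^{(2)}$ finishes the proof.\qed

\section{Proof of Theorem \ref{main}\,(b)}\label{appC}

From now on Assumption \ref{scheme} is in force, and $\E^0$ denotes integration
over $\Omega^0$ with the observation times held fixed. Consider the separable
Hilbert space $\Theta=\R^2\times\R^{2\times2}\times L^2(\lambda;\R^2)$. A
\emph{coefficient} is any predictable triple
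$\theta_s=(\beta_s,\sigma_s,\delta(s,\cdot))$ on $\Omega^0$ with values in
$\Theta$ for which the random variable $\|\theta\|=\sup_{s\le t}|\theta_s|$ is
finite. Set
\[
X^\theta=\int_0^\cdot\beta_s\,ds+\int_0^\cdot\sigma_s\,dW_s+\int_0^\cdot\!\!\int\delta\,d(\mu-\nu),
\qquad
\err_n(\theta)=\sqrt n\,\big([Y,Z]^n-[Y,Z]_t\big),
\]
where $Y,Z$ are the two components of $X^\theta$. Define $\Sigma(\theta)$ by
\eqref{v} and \eqref{Sigma}, with $c=\sigma\sigma^\top$ and with the jumps of
$X^\theta$. These objects are local in the following sense.

\medskip\noindent
\emph{Locality.} On the event $\{\|\theta-\theta'\|=0\}$ we have almost surely
$X^\theta=X^{\theta'}$ on $[0,t]$, and therefore $\err_n(\theta)=\err_n(\theta')$
and $\Sigma(\theta)=\Sigma(\theta')$. Indeed, on this event the drift of
$X^{\theta-\theta'}$ and the predictable quadratic variation of its martingale
part vanish.

\medskip
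We call $\theta$ \emph{good} if for all $u\in\R$ and all bounded
$\f^0$-measurable $\Psi$
\begin{align}\label{good}
\E\big[\Psi e^{\ii u\err_n(\theta)}\big]\longrightarrow
\WE\big[\Psi e^{-u^2\Sigma(\theta)/2}\big].
\end{align}
We call $\theta$ \emph{elementary} if it is a deterministic step function of time
and $\delta(s,z)=0$ for all $z$ outside a set $\Lambda$ with
$\lambda(\Lambda)<\infty$. The theorem will follow from two propositions.

\begin{prop}\label{elem}
Every elementary coefficient is good.
\end{prop}

\begin{prop}\label{closed}
For every coefficient $\theta$, $\Sigma(\theta)$ is almost surely finite. If
$\|\theta^m-\theta\|\toop0$ for a sequence of good coefficients $\theta^m$, then
$\theta$ is good.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}\,(b)]
Since $\gamma$ is bounded, $\int\gamma^2d\lambda<\infty$. Also
$|\kappa'(x)|\le K|x|^2$. Hence $X-X_0=X^\theta$ for
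$\theta=(b+\int\kappa'(\delta)\,d\lambda,\ \sigma,\ \delta)$, and by dominated
convergence $\theta$ has continuous paths in $\Theta$.

Choose a dense sequence $e_1,e_2,\dots$ in $\Theta$ such that the third entry of
each $e_j$ vanishes outside a set of finite measure. For $k=0,\dots,m-1$ and
$s\in(kt/m,(k+1)t/m]$, including $s=0$ if $k=0$, let $\theta^m_s$ be the first
$e_j$ within distance $1/m$ of $\theta_{kt/m}$. Then $\theta^m$ is a coefficient,
and $\|\theta^m-\theta\|\to0$ by uniform continuity.

For fixed $m$, the process $\theta^m$ has countably many possible paths
$\vartheta_1,\vartheta_2,\dots$, all of them elementary. Apply Proposition
\ref{elem} to $\vartheta_j$ with the test variable
$\Psi1_{\{\theta^m=\vartheta_j\}}$. By locality we may then replace $\vartheta_j$
by $\theta^m$ on both sides of \eqref{good}. Summing over $j$, by dominated
convergence, shows that $\theta^m$ is good. By Proposition \ref{closed} so is
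$\theta$.

The right side of \eqref{good} equals
$\WE[\Psi\exp(\ii u(\widetilde{\mathcal V}_t+\widetilde{\mathcal Z}_t))]$.
L\'evy's continuity theorem, applied under the measures $\Psi\,d\PP$ with
$\Psi\ge0$ and $\E\Psi=1$, gives
$\err_n(\theta)\tols\widetilde{\mathcal V}_t+\widetilde{\mathcal Z}_t$. It remains
to see that $\sqrt n\,R_n\toop0$. On $\{\|\theta\|\le L\}$ we may replace $\theta$
by $\theta1_{\{|\theta|\le L\}}$, and then $\E^0|R_n|\le KL^2\pi_n$ by
Cauchy--Schwarz and It\^o's isometry; see \eqref{iso} below. This suffices, as
$\sqrt n\,\pi_n\toop0$ and $L$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Let $Y$ be a component of $X^\theta$ with $\|\theta\|\le L$ for a constant $L$.
Cauchy--Schwarz for the drift and It\^o's isometry for the martingale part give,
for predictable $\phi$,
\begin{align}\label{iso}
\E^0\Big(\int_0^t\phi_s\,dY_s\Big)^2\le2L^2\int_0^t\E^0\phi_s^2\,ds .
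\end{align}
Let $Z$ be a second such process, with bound $L'$. Apply \eqref{iso} to the
integrals in \eqref{ibp}, and once more to their integrands. Since
$\sum_l\int_0^t(s-a^{(l)}(s))\,ds=|D_n|$, we obtain
\begin{align}\label{bilinear}
\E^0\big([Y,Z]^n-[Y,Z]_t\big)^2\le8(LL')^2|D_n| .
\end{align}

Suppose first that $\|\theta\|\vee\|\theta'\|\le L$ and
$\|\theta-\theta'\|\le\epsilon$ everywhere. By bilinearity and \eqref{bilinear},
\begin{align}\label{contE}
\E^0|\err_n(\theta)-\err_n(\theta')|\le KL\epsilon\sqrt{n|D_n|},
\end{align}
and $n|D_n|\toop(G+F)(t)$ by Lemma \ref{area}. Passing from $\theta$ to $\theta'$
changes $v_s^2$ by at most $KL^3\epsilon$, and
\[
|q(c,x,y)-q(c',x',y)|\le K|y|\big(|c-c'||x|^2+|c'||x-x'|(|x|+|x'|)\big).
\]
Now integrate out the $\eta^p$, and use the compensation formula
$\E\sum_pf(S_p,z_p)=\E\int_0^t\int f\,d\nu$ for predictable $f\ge0$ together with
Cauchy--Schwarz in $L^2(\lambda)$. This gives
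\begin{align}\label{contS}
\WE\sum_p\big|q(c_{S_p},\delta(S_p,z_p),\eta^p)-q(c'_{S_p},\delta'(S_p,z_p),\eta^p)\big|
\le KL^3\epsilon\int_0^t\!\!\int|y|\,\Phi(s,dy)\,ds .
\end{align}
The last integral is finite by Lemma \ref{area}. The choice $\theta'=0$ shows
$\Sigma(\theta)<\infty$, and in general we get
$\WE|\Sigma(\theta)-\Sigma(\theta')|\le KL^3\epsilon$.

For arbitrary $\theta$ and $\theta'$, multiply both by the predictable indicator
of $\{|\theta_s|\vee|\theta'_s|\le L,\ |\theta_s-\theta_s'|\le\epsilon\}$. By
locality this changes nothing on
$\Omega_{L,\epsilon}=\{\|\theta\|\vee\|\theta'\|\le L,\ \|\theta-\theta'\|\le\epsilon\}$.
So $\Sigma(\theta)$ is always finite, and
\[
\limsup_{n\to\infty}\E\big|e^{\ii u\err_n(\theta)}-e^{\ii u\err_n(\theta')}\big|
+\WE\big|e^{-u^2\Sigma(\theta)/2}-e^{-u^2\Sigma(\theta')/2}\big|
\le K_{u,L}\,\epsilon+3\,\PP(\Omega_{L,\epsilon}^c).
\]
Take $\theta'=\theta^m$ and let $m\to\infty$, $\epsilon\to0$ and $L\to\infty$, in
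this order. The right side tends to zero, so \eqref{good} passes from $\theta^m$
to $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elem}]
Only the finitely many atoms $(S_p,z_p)$ with $z_p\in\Lambda$ matter. Let
$\mathcal G$ be the $\sigma$-algebra generated by the restriction of $\mu$ to
$(0,t]\times\Lambda$. A Brownian motion and a Poisson random measure with respect
to the same filtration are independent \citep[Theorem II.6.3]{IW89}, so $W$ is
independent of $\mathcal G\otimes\f^1$. With $x_p=\delta(S_p,z_p)$ we have
\[
X^\theta=B+C+N,\qquad C=\int_0^\cdot\sigma_s\,dW_s,\qquad N=\sum_px_p1_{[S_p,\infty)},
\]
where $B$ is deterministic and Lipschitz.

\medskip\noindent
\emph{Step 1: the leading terms.} The drift enters $\err_n(\theta)$ through
\[
\sqrt n\,[B^{(1)},Z]^n=\sqrt n\int_0^tB^{(1)}\big(A^{(1)}(s)\big)\,dZ_s,
\]
where $Z$ is the second component of $X^\theta$, and through the analogous term
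$\sqrt n\,[C^{(1)}+N^{(1)},B^{(2)}]^n$. Both are $O_\PP(\sqrt n\,\pi_n)$ by
\eqref{iso}. Let $\Omega_n\in\mathcal G\otimes\f^1$ be the event that no $S_p$ is
an observation time and that the intervals $[S_p-2\pi_n,S_p+2\pi_n]$ are
disjoint, lie in $(0,t)$ and contain no step of $\theta$. Then
$\PP(\Omega_n)\to1$, and $[N^{(1)},N^{(2)}]^n=[N^{(1)},N^{(2)}]_t$ on $\Omega_n$.
Hence $\err_n(\theta)=\mathcal V_n+\mathcal Z_n+o_\PP(1)$ with
\begin{align*}
\mathcal V_n&=\sqrt n\,\Big([C^{(1)},C^{(2)}]^n-\int_0^tc_s^{12}\,ds\Big),\\
\mathcal Z_n&=\sqrt n\sum_p\Big(x_p^{(1)}C^{(2)}\big(A^{(2)}(S_p)\big)
+x_p^{(2)}C^{(1)}\big(A^{(1)}(S_p)\big)\Big).
\end{align*}

\medskip\noindent
\emph{Step 2: a Gaussian polynomial.} Fix $u\in\R$ and a deterministic
$\R^2$-valued step function $f$, and put
\[
W_f=\int_0^tf_s^\top dW_s,\qquad Q_n=u(\mathcal V_n+\mathcal Z_n)+W_f .
\]
In this step we argue on $\Omega_n$, conditionally on $\mathcal G\otimes\f^1$.
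Partition $(0,t]$ by the observation times and the steps of $\theta$ and $f$. Let
$\xi$ be the vector of standardized increments of $W$ over this partition. Then
$\mathcal Z_n$ and $W_f$ are linear in $\xi$, and $[C^{(1)},C^{(2)}]^n$ is a
quadratic form in $\xi$ with mean $\sum\int_{I\cap J}c^{12}=\int_0^tc^{12}$. The
slope $w$ of the linear interpolation of $W$ on the partition satisfies
$\int_0^t|w_s|^2ds=|\xi|^2$, so
\[
\big|[C^{(1)},C^{(2)}]^n\big|
=\Big|\iint_{D_n}(\sigma_sw_s)^{(1)}(\sigma_rw_r)^{(2)}\,ds\,dr\Big|
\le K\iint_{D_n}\big(|w_s|^2+|w_r|^2\big)\,ds\,dr\le K\pi_n|\xi|^2 .
\]
Thus Lemma \ref{gauss} applies to $Q_n$ with $\epsilon=K\sqrt n\,\pi_n$.

We compute the variance of $Q_n$. By the formula for Gaussian fourth moments,
\[
\Cov\big(C^{(1)}(I)C^{(2)}(J),\,C^{(1)}(I')C^{(2)}(J')\big)
=\int_{I\cap I'}c^{11}\int_{J\cap J'}c^{22}+\int_{I\cap J'}c^{12}\int_{J\cap I'}c^{12}.
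\]
Summing over the overlapping pairs $(I,J)$ and $(I',J')$ and using Lemma
\ref{area}, we get
\[
\Var(\mathcal V_n)=n\iint_{D_n}c_s^{11}c_r^{22}\,ds\,dr
+n\iint_{D_n\cap D_n^\top}c_s^{12}c_r^{12}\,ds\,dr\toop\int_0^tv_s^2\,ds .
\]
The summands of $\mathcal Z_n$ are independent, and by \eqref{lengths} the $p$-th
one has variance $q(c_{S_p},x_p,\eta_n(S_p))$. Being even in $\xi$,
$\mathcal V_n$ is uncorrelated with $\mathcal Z_n$ and $W_f$. Finally,
$|\Cov(\mathcal Z_n,W_f)|\le K\sqrt n\,\pi_n\sum_p|x_p|$. Lemma \ref{gauss} and
bounded convergence now give, for bounded $\mathcal G$-measurable $\Gamma$,
\begin{align}\label{cf}
\E\big[\Gamma e^{\ii W_f}e^{\ii u\err_n(\theta)}\big]
=e^{-\frac12\int_0^t(|f_s|^2+u^2v_s^2)\,ds}\;
\E\Big[\Gamma\prod_pe^{-u^2q(c_{S_p},x_p,\eta_n(S_p))/2}\Big]+o(1).
\end{align}

\medskip\noindent
\emph{Step 3: the limit.} List the atoms in random order. Condition on their
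number $k$, on their marks $z_p$, and on the intervals of constancy of $\theta$
which contain the $S_p$. Then $S_1,\dots,S_k$ are independent, uniform on these
intervals, and independent of the observation times. The $p$-th factor in
\eqref{cf} becomes a fixed bounded continuous function of $\eta_n(S_p)$, and
$\Gamma$ becomes a bounded measurable function of $(S_1,\dots,S_k)$. Assumption
\ref{scheme}\,(ii) extends to bounded measurable $g$, because continuous functions
are dense in $L^1([0,t]^k)$. It therefore allows us to replace $\eta_n(S_p)$ by
$\eta^p$ in the limit, and dominated convergence removes the conditioning. As
$\E e^{\ii W_f}=\exp(-\frac12\int_0^t|f_s|^2ds)$, this proves \eqref{good} for
$\Psi=\Gamma e^{\ii W_f}$.

These variables span a dense subspace of $L^1(\mathcal H)$, where
$\mathcal H=\mathcal G\vee\sigma(W_s:s\le t)$. So \eqref{good} holds for all
bounded $\mathcal H$-measurable $\Psi$. A general $\Psi$ can be replaced by
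$\E^0[\Psi|\mathcal H]$ on both sides of \eqref{good}, because $\err_n(\theta)$ is
$\mathcal H\otimes\f^1$-measurable and $\WE[e^{-u^2\Sigma(\theta)/2}|\f^0]$ is
$\mathcal G$-measurable.
\end{proof}

\end{document}
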